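\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\pb}{\phi^{\ast A}}
\newcommand{\eps}{\varepsilon}

\title{Classification and Existence of BPS Gauged Skyrmions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cork and Harland found BPS equations for gauged skyrmions on riemannian 3-manifolds, depending on three couplings. They listed the $\SU(2)$ solutions under two assumptions: that the couplings are not all zero, and that one component of the moment map never vanishes. We remove both assumptions and supply families missing from the list. For the target $S^3$ we then prove a dichotomy. If some coupling is non-zero, a non-trivial solution on a closed manifold with finite fundamental group lives on $S^3$ and has degree one. If all three vanish, then every positive degree is realised on every closed oriented 3-manifold by a smooth solution, for a suitable metric.
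\end{abstract}

\section{Introduction}

The Skyrme energy of a map between riemannian 3-manifolds $M$ and $N$ is at least a multiple of its degree. Manton \cite{Manton} showed that only constant maps and local isometries attain this bound. Such bounds persist when the map is coupled to a gauge field, and they matter because they control binding energies \cite{CHW}.

Cork and Harland \cite{CH} gave a geometric formulation of the gauged model, in which the bound is attained by the solutions of two BPS equations. The second equation depends on couplings $\alpha,\beta,\gamma$. Their main result \cite[Theorem 5.2]{CH} concerns $\SU(2)$ acting with spherical orbits, and lists five families of solutions. It assumes that the radial component $\eta_1$ of the moment map has no zeros and that $(\alpha,\beta,\gamma)\neq0$. Its proof treats each rank of $\d^A\phi$ separately and works away from the fixed points of the action. We know of no later improvement.

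This article treats all couplings and all moment maps. Theorem \ref{thm:local} gives the form of a solution near every point when $(\alpha,\beta,\gamma)\neq0$. It also corrects \cite[Theorem 5.2]{CH}, which omits solutions built from flat and hyperbolic surfaces, and solutions whose rank drops along curves. Theorem \ref{thm:free} treats the excluded case $\alpha=\beta=\gamma=0$, and reduces every solution to ordinary differential equations on a dense open set.

We then ask which closed manifolds carry solutions with target $S^3$, and in which degrees. Theorem \ref{thm:rigid} describes all such solutions when $(\alpha,\beta,\gamma)\neq0$, and shows that the topology is strongly restricted. Theorem \ref{thm:exist} shows that when $\alpha=\beta=\gamma=0$ there is no restriction beyond the sign of the degree.

The paper is arranged as follows. Section \ref{sec:eq} recalls the equations. Sections \ref{sec:local} and \ref{sec:free} contain the local classification, and Sections \ref{sec:rigid} and \ref{sec:exist} the results on closed manifolds. Section \ref{sec:groups} shows that a closed target admits no further compact connected gauge groups, and completes the $\U(1)$ classification of \cite{CH}.

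\section{The BPS equations}\label{sec:eq}

\subsection{The model}
We follow \cite{CH}. All data are smooth, and $M$ and $N$ are connected and oriented. A group $G$ acts isometrically on $N$, with Killing fields $\nu(X)$ for $X\in\mathfrak g$. A \emph{moment map} is an equivariant linear map $\mu\colon\mathfrak g\to\Omega^1(N)$ such that
\[
\d\mu(X)=\iota_{\nu(X)}V_N,\qquad \iota_{\nu(X)}\mu(X)=0,
\]
where $V_N$ is the volume form. A field consists of a connection $A$ on a principal bundle $P\to M$, with curvature $F$, and a section $\phi$ of $P\times_GN$. The pullback $\pb$ substitutes $\d^A\phi$ for $\d\phi$ and $F$ for $X$. It turns $\d-\iota_{\nu(X)}$ into $\d$ \cite[Proposition 2.1]{CH}. Define $\Sigma$ by $g_N(u,\Sigma(v,w))=V_N(u,v,w)$, and let $\star$ be the Hodge star of $M$. The BPS equations are
\begin{gather}
\star\,\d^A\phi=\pb(\Sigma+3\mu^\sharp),\label{B1}\\
\pb(\alpha\Sigma+\beta\mu^\sharp+\gamma\nu)=0.\label{B2}
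\end{gather}
For closed $M$ and $N$, their solutions attain the bound $E\geq6\operatorname{Vol}(N)\deg\phi$ on the energy of \cite{CH}, where $\deg\phi=\int_M\pb(V_N+\mu)/\operatorname{Vol}(N)$.

We call a solution \emph{trivial} if $\d^A\phi\equiv0$. At a point where $F=0$, equation \eqref{B1} says that $\d^A\phi$ is zero or an oriented isometry \cite{Manton}. In the classification theorems, the metric and orientation of $M$ are part of the solution.

\subsection{Principal orbit $S^2$}
Until Section \ref{sec:groups} we take $G=\SU(2)$. Let $N=I\times S^2$, where $I$ is an open interval and $S^2\subset\mathfrak{su}(2)$. By \cite[Section 5.1]{CH}, the general invariant metric and moment map are
\[
g_N=\d\xi^2+h(\xi)^2g_{S^2},\qquad \mu(X)=\eta_1(\xi)(X,x)\,\d\xi+\eta_2(\xi)(X,\d x),
\]
with $\eta_2'-\eta_1=2h^2$. We put
\begin{equation}\label{pq}
p=\frac{3\eta_2}{2h^2},\qquad q=-\frac32\eta_1,\qquad\text{so that}\qquad (h^2p)'+q=3h^2.
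\end{equation}
In particular, common zeros of $p$ and $q$ are isolated. The usual Skyrme target has $h=\sin\xi$, $p=-\frac32\cot\xi$ and $q=\frac32$.

Write $\phi=(\xi,\Phi)$, and let $L$ be the $\ii$-eigenbundle of $\Phi$. In a gauge where $\Phi=\operatorname{diag}(-\ii,\ii)$, set
\[
A=\frac12\begin{pmatrix}-\ii b&-\bar\theta\\ \theta&\ii b\end{pmatrix},\qquad D=\d+\ii b,\qquad\kappa=-\d b,\qquad\omega=\omega(\theta)=\tfrac\ii2\,\theta\wedge\bar\theta.
\]
Here $D$ is a connection on $L^2$, and $\theta=\theta^1+\ii\theta^2$ is an $L^2$-valued 1-form. The orthonormal components of $\d^A\phi$ are $\d\xi$, $h\theta^1$, $h\theta^2$. The diagonal part of $F$ is $\frac12(\omega-\kappa)\Phi$, and its lower left entry is $\frac12D\theta$. As in \cite[Section 5.7]{CH}, equation \eqref{B1} becomes
\begin{align}
\star\,\d\xi&=h^2\omega+q(\kappa-\omega),\label{1a}\\
\star\,\theta&=\ii(\d\xi\wedge\theta+pD\theta),\label{1b}
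\end{align}
and \eqref{B2} becomes
\begin{gather}
3\alpha h^2\omega+\beta q(\kappa-\omega)=0,\label{2a}\\
\alpha\,\d\xi\wedge\theta+\zeta D\theta=0,\qquad\text{where }\zeta=\tfrac13\beta p+\ii\gamma.\label{2b}
\end{gather}
Wedging \eqref{1b} with $\bar\theta$ and taking the real part gives
\begin{equation}\label{norm}
|\theta|^2V_M=2\,\d\xi\wedge\omega+p\,\d\omega.
\end{equation}
Together with \eqref{B1}, \eqref{pq} and \eqref{1a}, this yields
\begin{equation}\label{charge}
3\pb(V_N+\mu)=|\d^A\phi|^2V_M=\d(h^2p\,\omega+Q\kappa),\qquad Q'(\xi)=q(\xi).
\end{equation}

\subsection{Recovering the metric}
The following is a variant of \cite[Lemma 3.1]{CH}.

\begin{Lemma}\label{lem:star}
Let $e^1,\dots,e^r$ be independent 1-forms at a point, and let $B^1,\dots,B^r$ be 2-forms. There are a metric and an orientation with $\star e^i=B^i$ if and only if the matrix $(e^i\wedge B^j)$ is symmetric and definite. If $r=3$ and $e^i\wedge B^j=S^{ij}e^1\wedge e^2\wedge e^3$, then the metric is the adjugate of $S$, and the sign of $S$ gives the orientation.
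\end{Lemma}
\begin{proof}
For $r=3$, a metric $g$ has $S=\pm\sqrt{\det g}\,g^{-1}$. This is a bijection from oriented metrics to definite symmetric matrices, with inverse $g=(\det S)S^{-1}$. For $r<3$, complete the coframe. The first $r$ columns of $S$ are then prescribed, and the remaining diagonal block is free.
\end{proof}

In particular, Hodge stars with a given orientation can be patched by a partition of unity.

Suppose now that $\d^A\phi$ has rank 3, and define a vector field $V$ by $\d\xi(V)=1$ and $\theta(V)=0$. Its flow identifies $M$ locally with $J\times C$, where $J\subset I$ is an interval and $C$ is a surface. In a gauge with $b(V)=0$, the form $\theta$ is a path of coframes on $C$, and $b$ is a path of connections. We call this the \emph{normal form}, and write a dot for $\partial_\xi$.

Let $\Gamma(\theta)$ be the Levi-Civita connection of $\theta\bar\theta$, defined by $\d_C\theta+\ii\Gamma(\theta)\wedge\theta=0$. Put
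\[
\dot\theta^i=U_{ij}\theta^j,\qquad\tau=b-\Gamma(\theta),\qquad\kappa_C=-\d_Cb.
\]
Then
\begin{equation}\label{split}
D\theta=\d\xi\wedge\dot\theta+\ii\tau\wedge\theta,\qquad\kappa=\kappa_C-\d\xi\wedge\dot b.
\end{equation}
Substitute this into \eqref{1a} and \eqref{1b}. In the coframe $(-\theta^2,\theta^1,\d\xi)$, the matrix of Lemma \ref{lem:star} is
\begin{equation}\label{S}
S=\begin{pmatrix}1+pU^T&q\dot b\\ p\tau^T&h^2-q+q\kappa_C/\omega\end{pmatrix},
\end{equation}
where $\dot b$ and $\tau$ are written as columns in the basis $\theta^1,\theta^2$. Thus \eqref{B1} holds exactly when $S$ is symmetric and definite and determines the metric as in the lemma.

\section{Solutions with non-zero couplings}\label{sec:local}

\subsection{Four families}
Each of the following is a solution, by substitution in \eqref{1a}--\eqref{2b}.

\medskip\noindent\textbf{Dirac monopoles.} Here $\theta=0$, $\star\d\xi=q\kappa$ and $\beta q\kappa=0$. The trivial solutions belong to this family.

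\medskip\noindent\textbf{Vortex solutions.} Let $\alpha=0$. Take a Riemann surface $C$, a unitary connection $b$ on $L^2\to C$, and a holomorphic $L^2$-valued 1-form $\theta\not\equiv0$. Pull them back to $J\times C$. We require that $\beta q(\kappa-\omega)=0$ and that $h^2\omega+q(\kappa-\omega)$ is positive. Then $g_M=\d\xi^2+g_\xi$, where $g_\xi$ is the conformal metric with this area form.

When $\theta$ has no zeros, these are the spinorial solutions of \cite{CH}. In general $\theta\bar\theta$ has cone points, like the degenerate metrics and Cartan connections attached to vortices in \cite{Baptista,RS}, but $g_M$ is smooth.

\medskip\noindent\textbf{Warped solutions.} Let $\alpha\beta\neq0$ and $c=1-3\alpha/\beta$. Put $m=c$ if $\gamma=0$ and $m=1$ otherwise, and suppose that $mc>0$. Let $\theta_0$ be an orthonormal coframe on a surface of constant curvature $K\in\R$. Take $\theta=f(\xi)\theta_0$ and $b=\Gamma(\theta_0)$, where $f\colon J\to\mathbb C\setminus\{0\}$ and
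\begin{equation}\label{warp}
\gamma p=0,\qquad\alpha f+\zeta f'=0,\qquad3\alpha h^2|f|^2+\beta q(K-|f|^2)=0.
\end{equation}
The metric is $g_M=m^2\d\xi^2+mc\,h^2\theta\bar\theta$.

For $\gamma\neq0$ these are the twisted spinorial solutions of \cite{CH}, and for $\gamma=0$, $K>0$ they are the spherical solutions. The cases $\gamma=0$, $K\leq0$ are lost in \cite{CH} when a constant is normalised to 1, and they do occur. For example,
\[
\alpha=\beta=1,\quad\gamma=0,\quad h=1,\quad\eta_1=\eta_2=-2,\quad K=0,\quad f=e^\xi
\]
gives a solution on hyperbolic 3-space. It satisfies the hypotheses of \cite[Theorem 5.2]{CH}, but lies in none of the five families listed there.

\medskip\noindent\textbf{Symplectic solutions.} Let $\alpha=\gamma=0$. Take a fixed connection $b$ on a surface, with $\kappa$ nowhere zero, and a path of coframes $\theta$ with $\omega=\kappa$. Wherever $p\neq0$ we require that $\dot\theta=0$ and $\Gamma(\theta)=b$. The metric is $g_M=\d\xi^2+h^2\theta\bar\theta$. The case $p\equiv0$ appears in \cite{CH}. If $p$ vanishes identically on no interval, then $F=0$.

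\subsection{Classification}

\begin{Theorem}\label{thm:local}
Let $N=I\times S^2$ have any invariant metric and any moment map, and let $(\alpha,\beta,\gamma)\neq0$. A solution of \eqref{B1} and \eqref{B2} is either a Dirac monopole on all of $M$, or is a vortex, warped or symplectic solution near every point of $M$.
\end{Theorem}

\begin{proof}
If $\beta=0$ and $\alpha\neq0$, then $\omega\equiv0$ by \eqref{2a}, and so $\theta\equiv0$ by \eqref{norm}. In all other cases $(\beta,\gamma)\neq0$, so $\zeta$ can vanish only where $p$ does. Eliminating $D\theta$ from \eqref{1b} gives
\begin{equation}\label{m}
\star\theta=\ii m\,\d\xi\wedge\theta,\qquad m=1-\alpha p/\zeta,
\end{equation}
with $m=1$ where $p=0$. Hence $|\theta|^2V_M=2m\,\d\xi\wedge\omega$. At a point where $\theta\neq0$, the rank is therefore 3 and $m$ is real and non-zero, which forces $\alpha\gamma p=0$. Also $\d\xi\wedge\star\theta=\theta\wedge\star\theta=0$. So at such a point $\d\xi,\theta^1,\theta^2$ are orthogonal, $|\theta^1|=|\theta^2|$, and $|m||\d\xi|=1$.

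\emph{Suppose that $\beta\neq0$.} Then $\star\d\xi=ch^2\omega$, with $c=1-3\alpha/\beta$. Where $\theta\neq0$, we have $m=1$ if $\gamma\neq0$ and $m=c$ if $\gamma=0$. (If $\gamma=p=0$, then \eqref{2b} gives $\alpha=0$.) Consequently, at each point the singular values of $\d^A\phi$ are
\begin{equation}\label{sing}
(0,0,0)\qquad\text{or}\qquad\bigl(|m|^{-1},(mc)^{-1/2},(mc)^{-1/2}\bigr).
\end{equation}
These depend only on the couplings. As $M$ is connected, a non-trivial solution has rank 3 everywhere, and we may use the normal form.

If $(\alpha,\gamma)\neq0$, then $\zeta$ has no zeros, by \eqref{2b}. Equations \eqref{2b} and \eqref{split} give $\tau=0$ and $\zeta\dot\theta=-\alpha\theta$. So $\theta=f(\xi)\theta_0$ and $b=\Gamma(\theta_0)$. Now \eqref{2a} is the last equation of \eqref{warp}, with $K$ the Gauss curvature of $\theta_0\bar\theta_0$. If $\alpha\neq0$, it forces $q\neq0$ and $K$ constant, and the solution is warped. If $\alpha=0$, then $f$ is constant and we have a vortex solution.

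If $\alpha=\gamma=0$, then $q(\kappa-\omega)=0$ and $pD\theta=0$. Where $q\neq0$ we get $\dot b=0$ and $\omega=\kappa_C$. Where $p\neq0$ we get $\dot\theta=0$ and $b=\Gamma(\theta)$. In both cases $\dot b=0$ and $\dot\omega=0$. Since common zeros of $p$ and $q$ are isolated, $b$ and $\omega$ are independent of $\xi\in J$. If $\kappa=\omega$, the solution is symplectic. If not, then $q\equiv0$ on $J$, so $D\theta=0$ and we have a vortex solution.

\emph{Suppose finally that $\alpha=\beta=0$.} Then $D\theta=0$ and $m=1$. At a point $x$ in the support of $\theta$ we have $|\d\xi|=1$. Use the flow of $V=\nabla\xi/|\nabla\xi|^2$ to write a connected neighbourhood of $x$ as $J\times C$, and choose a gauge with $b(V)=0$. By \eqref{m}, $\theta(V)=0$ and $\theta$ has type $(1,0)$ on each level set. So $D\theta=0$ says that $\dot\theta=0$ and that $\theta$ is holomorphic on each level. Its zeros in $C$ are therefore isolated. By continuity $|\d\xi|=1$, and $b$ and the conformal structure, which $\theta$ determines off its zeros, are independent of $\xi$. By \eqref{1a}, this is a vortex solution. We have also shown that the support of $\theta$ is open, so it is empty or all of $M$.
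\end{proof}

\section{Solutions with vanishing couplings}\label{sec:free}

When $\alpha=\beta=\gamma=0$, only \eqref{B1} remains. Besides Dirac monopoles, there are solutions of ranks 3 and 2.

\subsection{Rank three}
By \eqref{S}, the solutions of rank 3 are exactly the pairs $(\theta,b)$ in normal form for which $S$ is definite and
\begin{equation}\label{ode}
p\,(U-U^T)=0,\qquad q\,\dot b=p\,\bigl(b-\Gamma(\theta)\bigr).
\end{equation}
These equations can be integrated. On an interval where $pq\neq0$, choose \emph{any} path of metrics on $C$, with an initial orthonormal coframe and an initial connection. There is a unique path of orthonormal coframes with $U$ symmetric. With $r=\exp(-\int p/q\,\d\xi)$ as a coordinate on the interval, the second equation reads
\begin{equation}\label{quad}
\partial_r(rb)=\Gamma(\theta).
\end{equation}
On an interval where $p\equiv0$, the path $\theta$ is arbitrary and $b$ is constant. On an interval where $q\equiv0$, the matrix $U$ is symmetric and $b=\Gamma(\theta)$.

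\subsection{Rank two}
There are two families. In each, $g_M$ is any metric obeying \eqref{1a} and \eqref{1b}. By Lemma \ref{lem:star}, this leaves one function free.

\medskip\noindent\textbf{Level solutions.} Let $\xi$ be a constant at which $q=h^2$ and $p\neq0$. Take $b=0$, and let $\theta$ be a path of coframes on a surface, with parameter $t$. We require that $\partial_t\theta^i=U_{ij}\theta^j$ with $U$ symmetric and definite.

\medskip\noindent\textbf{Transport solutions.} Take coordinates $(\xi,\lambda,y)$ on a region where $pq\lambda\neq0$. Put $k=q/p$ and $w=1+(h^2-q)\lambda^2$. Given functions $u$ and $B_1$, set
\begin{gather}
\theta=\lambda\,\d\xi+\ii(\d y+E_1\d\lambda+E_2\d\xi),\qquad b=\d u+B_1\d\lambda+B_2\d\xi,\label{r2form}\\
E_1=\lambda kB_1,\qquad E_2=\lambda kB_2-\lambda u+wy/p,\label{r2E}\\
qB_2=pu-y\,\partial_\lambda w+\lambda(pk'-p+wk)B_1.\label{r2B}
\end{gather}
The function $u$ is arbitrary, and $B_1$ must satisfy
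\begin{equation}\label{transport}
k\bigl(\partial_\xi B_1-\partial_\lambda B_2-E_2\partial_yB_1+E_1\partial_yB_2\bigr)=W,
\end{equation}
where $W=\partial_\lambda u+B_1-E_1\partial_yu$, together with the open condition $-k\,\partial_yB_1>W^2$. The terms quadratic in $B_1$ cancel. So \eqref{transport} is a linear first order equation for one function, and is solved along characteristics.

\subsection{Classification}

\begin{Theorem}\label{thm:free}
Let $N=I\times S^2$ have any invariant metric and any moment map. Near each point of a dense open subset of $M$, a solution of \eqref{B1} is a Dirac monopole, a level solution, a transport solution, or a rank three solution \eqref{ode}. Conversely, all of these solve \eqref{B1}.
\end{Theorem}

\begin{proof}
We may work on an open set where the rank is constant, and where each of $\omega$ and $\d\xi$ vanishes either everywhere or nowhere. If $\omega=0$, then $\theta=0$ by \eqref{norm}. Rank 3 was treated above. There remains the case $\omega\neq0$, $\d\xi\wedge\omega=0$, in which \eqref{norm} gives $p\,\d\omega\neq0$.

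If $\d\xi=0$, then \eqref{1a} reads $q\kappa=(q-h^2)\omega$. As $\d\kappa=0$ and $\d\omega\neq0$, we get $q=h^2$ and $\kappa=0$. Choose a gauge with $b=0$, and coordinates in which $\partial_t$ spans $\ker\theta$. The matrix of Lemma \ref{lem:star} for the forms $-\theta^2,\theta^1$ is then $pU^T$. This gives exactly the level solutions.

If $\d\xi\neq0$, then $|\d\xi|^2V_M=q\,\d\xi\wedge\kappa$ shows that $q\neq0$. Choose the gauge so that $\theta^1=\lambda\,\d\xi$ with $\lambda\neq0$. Given \eqref{1a}, the real and imaginary parts of \eqref{1b} are
\begin{gather}
p\,\d\theta^2-\lambda q\,\d b=\d\xi\wedge(p\lambda b-w\theta^2),\label{real}\\
\star\theta^2=p(\d\lambda\wedge\d\xi-b\wedge\theta^2).\label{imag}
\end{gather}
By \eqref{imag}, $\theta^2\wedge\d\lambda\wedge\d\xi\neq0$. Integrating $\theta^2$ and $b$ along the curves on which $\xi$ and $\lambda$ are constant, we obtain functions $y$ and $u$ for which \eqref{r2form} holds. The two components of \eqref{real} containing $\d y$ say that
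\[
r_1=pE_1-\lambda qB_1\qquad\text{and}\qquad r_2=pE_2-\lambda qB_2+p\lambda u-wy
\]
are independent of $y$. We may add $g(\xi,\lambda)$ to $u$ and $\lambda kg+v(\xi,\lambda)$ to $y$. This subtracts $qg+p\,\partial_\lambda v$ from $r_1$, and $p\,\partial_\xi v+wv+\lambda(pk'-p+wk)g$ from $r_2$. We can make both vanish, by eliminating $g$ and solving a linear first order equation for $v$. This gives \eqref{r2E}, and the third component of \eqref{real} then becomes \eqref{r2B}.

Finally, apply Lemma \ref{lem:star} to $\d\xi$ and $\theta^2$, using \eqref{1a} and \eqref{imag}. Symmetry means that $(q\,\d b-p\,\d\xi\wedge b)\wedge\theta^2=0$, which is \eqref{transport}. Relative to $\d\xi\wedge\d\lambda\wedge\d y$, the matrix has diagonal entries $q\,\partial_yB_1$ and $-p$, and off-diagonal entries $-pW$. It is definite exactly when $-k\,\partial_yB_1>W^2$. All these steps are reversible.
\end{proof}

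\section{Closed manifolds with non-zero couplings}\label{sec:rigid}

In this section and the next, $N=S^3$ is obtained from $(0,T)\times S^2$ by adding two fixed points, the poles. The invariant metric and the moment map are smooth on $S^3$, and are otherwise arbitrary. Write $\exp$ for the riemannian exponential map at the pole $\xi=0$, whose tangent space we identify with $\mathfrak{su}(2)$. The functions $h^2$ and $q$ extend to smooth even $2T$-periodic functions of $\xi\in\R$, and $h^2p$ extends to an odd one. So Dirac monopoles and vortex solutions make sense for $\phi=\exp(\xi\Phi)$ with $\xi$ real-valued. By \eqref{pq},
\begin{equation}\label{intq}
\int_0^Tq\,\d\xi=3\int_0^Th^2\,\d\xi=\frac{3}{4\pi}\operatorname{Vol}(N).
\end{equation}

For example, suppose that $q>0$ everywhere. Let $C$ be any closed Riemann surface, let $\deg L=\ell\geq1$, and choose $b$ with $\kappa>0$. By Riemann--Roch there is a holomorphic $\theta\not\equiv0$, which we may take to be small. This gives a vortex solution on $(\R/2T\Z)\times C$, of degree $2\ell$ by \eqref{charge}. By contrast, the compact spinorial solutions of \cite{CH} require $C=S^2$.

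\begin{Theorem}\label{thm:rigid}
Let $M$ be closed, $N=S^3$ and $(\alpha,\beta,\gamma)\neq0$. Every non-trivial solution of \eqref{B1} and \eqref{B2} is of one of the following types.
\begin{enumerate}
\item[\rm(i)] $\alpha=0$, $M$ is diffeomorphic to $S^3$, $\deg\phi=1$, and $\d^A\phi$ is everywhere an isometry. Either $F=0$, or $\gamma=0$ and the solution is symplectic with $C=S^2$.
\item[\rm(ii)] $\beta=0$ and $\pi_1(M)$ is infinite. On the universal cover $\widetilde M$ we have $\phi=\exp(\xi\Phi)$, with $\xi$ a smooth real function and $\Phi$ a smooth unit section. There the solution is a Dirac monopole, or else $\alpha=0$ and it is a vortex solution on $\widetilde M=\R\times C$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $Z$ be the preimage of the poles, and let $M'=M\setminus Z$. On the interior of $Z$ we have $\d^A\phi=0$.

\emph{Case 1: $\beta\neq0$.} The alternative \eqref{sing} holds on a dense set, hence everywhere. So $\d^A\phi$ is everywhere invertible. Then $Z$ is finite, $M'$ is connected, and $\xi\colon M'\to(0,T)$ is a proper submersion whose extreme levels are spheres. The normal form therefore holds on all of $M'=(0,T)\times S^2$, and $M\cong S^3$. Since $F$ is bounded and $h^2|\omega|$ is constant, $\kappa_C/\omega\to1$ at both poles.

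If $\alpha\neq0$, the solution is warped, and $K/|f|^2\to1$ at both ends. For $\gamma=0$ this is impossible, because $|f|$ is strictly monotone by \eqref{warp}. For $\gamma\neq0$ we have $p\equiv0$ and $q=3h^2$, so $K/|f|^2=1-\alpha/\beta\neq1$. Hence $\alpha=0$, and $\d^A\phi$ is an isometry by \eqref{sing}.

Now $\kappa$ and $\omega$ are independent of $\xi$, and $q\not\equiv0$ by \eqref{intq}. So $\kappa=\omega$. If $\gamma\neq0$, then also $D\theta=0$, and $F=0$. Otherwise the solution is symplectic. As $\theta$ identifies $L^2$ with $TS^2$, we have $\int_{S^2}\kappa=4\pi$, and \eqref{charge} gives degree one.

\emph{Case 2: $\beta=0$ and $\theta\equiv0$ on $M'$.} By \eqref{1a}, $|\d(q\circ\xi)|$ is bounded by a multiple of $|q\circ\xi|$. So $q\circ\xi$ has no zeros, since otherwise it would vanish identically and the solution would be trivial.

Let $x\in Z$, say with $\xi(x)=0$. Near $x$ put $\Psi=\bigl(\int_0^\xi\d\xi/q\bigr)\Phi$. This section is smooth because $q$ is even. It satisfies the Bogomolny equation $\star\d^A\Psi=-2F$ on $M'$. It does so on the interior of $Z$ too, because $3\mu^\sharp=-2q(0)\,\mathrm{id}$ at the pole, so that $F=0$ there. The Bianchi identity now gives $(\d^A)^*\d^A\Psi=0$ near $x$. By Aronszajn's theorem \cite{Aronszajn}, a solution of this equation that vanishes to infinite order at a point vanishes nearby. The set of such points of $Z$ is thus open and closed in $M$, and so is empty.

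Choose coordinates in which some covariant derivative of $\Psi$, taken repeatedly in the first direction, is non-zero near $x$. On each coordinate line in that direction, the zeros of $\Psi$ have finite order, and $\Psi/|\Psi|$ is parallel between them. By Taylor's formula, $\Psi$ stays in one parallel real line along the whole coordinate line. Take a small transverse disc missing $Z$, and extend $\Phi$ from it by parallel transport along these lines. We obtain $\phi=\exp(\xi\Phi)$ near $x$, with $\Phi$ and a signed function $\xi$ both smooth.

\emph{Case 3: $\beta=0$ and $\theta\not\equiv0$.} By Theorem \ref{thm:local}, $\alpha=0$ and $D\theta=0$. Let $M_1$ be the closure of $\{\theta\neq0\}$. By the same theorem $M_1\cap M'$ is open, and $|\d\xi|=1$ on it. Let $x\in M_1\cap Z$, so that $\d^A\phi(x)\neq0$.

If $F(x)=0$, then $\d^A\phi(x)$ is an isometry and $x$ is isolated in $Z$. The adjacent component of $M'$ is a vortex solution on $(0,T)\times S^2$. As in Case 1, $\kappa_C/\omega\to1$ at $x$, so $\kappa=\omega$ and $F=0$ on this component. Then $\d^A\phi$ is an isometry on its closure, which is therefore open and equal to $M$. This is type (i).

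We may therefore assume that $F(x)\neq0$ for every such $x$. Say $\xi(x)=0$, and write $\phi=\exp\Psi$ near $x$. Since $D\theta=0$, the section $\Psi$ commutes with $F$. Normalising a non-zero component of $F$ gives a smooth unit section $\Phi$ with $\Psi=\xi\Phi$, where $\xi$ is now signed and smooth, and $\d\xi(x)\neq0$. The equations $D\theta=0$, $\star\theta=\ii\,\d\xi\wedge\theta$ and \eqref{1a} are unchanged under $(\xi,\Phi)\mapsto(-\xi,-\Phi)$, and hold across $Z$ by continuity. The last paragraph of the proof of Theorem \ref{thm:local} gives a vortex solution near $x$. So $M_1$ is open, and $M_1=M$.

\emph{Conclusion of Cases 2 and 3.} The local pairs $(\xi,\Phi)$ are unique up to a common sign and translation of $\xi$ by $2T\Z$. They therefore patch together on $\widetilde M$. In Case 3, the flow of the unit vector field $\nabla\xi$ gives $\widetilde M=\R\times C$. In both cases \eqref{charge} shows that $|\d^A\phi|^2V_M$ is exact on $\widetilde M$, so $\widetilde M$ is not compact.
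\end{proof}

\section{Closed manifolds with vanishing couplings}\label{sec:exist}

We now build a solution of degree $n$ on an arbitrary closed $M$. We take $n$ solutions of degree one on $S^3$, and join them through a very small copy of $M$ carrying a Dirac monopole. Gluing constructions for monopoles on asymptotically conical manifolds, such as \cite{Oliveira}, keep the metric fixed. Here most of the error is absorbed by changing it.

\subsection{Radial solutions}
Let $\theta_0$ be an orthonormal coframe of the unit sphere, and let $b_0=\Gamma(\theta_0)$. For a positive function $f(\xi)$, the pair $(f\theta_0,b_0)$ satisfies \eqref{ode}, with
\[
S=\operatorname{diag}\bigl(m,\,m,\,h^2-q+q/f^2\bigr),\qquad m=1+pf'/f.
\]
We call it a \emph{radial solution} if $S>0$ on $(0,T)$ and $f=1$ near $0$ and $T$. Where $f=1$, it is the identity map with the trivial connection, so it extends smoothly to $S^3$.

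\begin{Lemma}\label{lem:radial}
Suppose that $p$ vanishes identically on no interval, and let $\eps>0$. There are a radial solution and a point $\xi_*\in(0,T)$ at which $p\neq0$, $q>0$ and $|h^2-q|f^2/q<\eps$.
\end{Lemma}
\begin{proof}
If $q=h^2$ somewhere in $(0,T)$, take $f\equiv1$ and $\xi_*$ near that point. Otherwise $q>h^2$ on $(0,T)$, by \eqref{intq}. It then suffices to find $f\leq1$ with $m>0$, equal to 1 near the ends, and with $f^2<\eps$ on an interval.

By \eqref{pq}, $(h^2p)'<2h^2$. So for some $c>0$ we have $p<c\xi$ near $0$ and $p>-c(T-\xi)$ near $T$. Hence $m>0$ provided that $-1/(c\xi)\leq f'/f\leq0$ near $0$, that $0\leq f'/f\leq1/(c(T-\xi))$ near $T$, and that $f$ is constant in between. Since $\int\d\xi/\xi$ diverges, this constant can be arbitrarily small.
\end{proof}

The next lemma returns a small perturbation exactly to a radial solution. Its proof inverts an underdetermined differential operator algebraically, a device due to Gromov \cite[Section 2.3.8]{Gromov}.

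\begin{Lemma}\label{lem:steer}
Let $J$ be a compact interval on which $pq\neq0$. Suppose that a sequence of solutions of \eqref{B1} on $J\times S^2$, with $\xi$ the first projection, converges in $C^\infty$ to a radial solution. Then all but finitely many can be modified, away from a chosen end of $J$, to solutions which agree with the radial one near the other end, up to diffeomorphism and gauge.
\end{Lemma}
\begin{proof}
Pass to normal form, which preserves the convergence. With a cutoff in $\xi$, change the metrics $\theta\bar\theta$ so that they equal $f^2g_{S^2}$ on the far half of $J$. Lift them to coframes with $U$ symmetric, starting from the chosen end. After a small gauge transformation independent of $\xi$, we have $\theta=f\theta_0$ on the far half. Define $b$ by \eqref{quad}, so that
\[
\partial_r\bigl(r(b-b_0)\bigr)=\Gamma(\theta)-b_0.
\]
We need $b=b_0$ at the far end. It suffices to alter $\theta$ in the interior of the far half, keeping $U$ symmetric, so that $\int(\Gamma(\theta)-b_0)\,\d r$ over that half equals a given 1-form $\varsigma$. Here $\varsigma\to0$ along the sequence.

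Let $R_a$ be finitely many symmetric trace-free endomorphisms of $T^*S^2$ that span all such endomorphisms at each point. Let $x^i$ be the coordinates of $S^2\subset\R^3$, let $*$ be the round Hodge star, and let $s_j$ run through all the $R_a$ and $x^iR_a$. For any function $v$,
\[
R_a*\d(x^iv)-x^iR_a*\d v=v\,R_a*\d x^i,
\]
and the forms $R_a*\d x^i$ span every cotangent space. So every 1-form can be written as $\sum_js_j*\d u_j$, with functions $u_j$ that depend on it linearly and pointwise.

Choose functions $\varphi_j(r)$ supported in disjoint subintervals of the far half, each odd about the midpoint of its interval, with $\int\varphi_j^2\,\d r=1$. For symmetric trace-free $s$, write $s^2=|s|^2\,\mathrm{id}$ and $\Pi(s)=(\sqrt{1+|s|^2}+s)^{1/2}$. On the $j$th interval set
\[
\theta=f\,e^{\varphi_ju_j}\,\Pi(t\varphi_js_j)\,\theta_0,
\]
where $t>0$ is a constant. Then $U$ is symmetric, because $\Pi$ commutes with $\dot\Pi$. The Hodge star of the coframe $\Pi\theta_0$ is $\Pi^2*$, so $\Gamma(e^u\Pi\theta_0)=\Gamma(\Pi\theta_0)+\Pi^2*\d u$. Since the $\varphi_j$ are odd,
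\[
\int\bigl(\Gamma(\theta)-b_0\bigr)\,\d r=\varsigma_t+t\sum_js_j*\d u_j,
\]
where $\varsigma_t=O(t^2)$ in $C^2$ and does not depend on the $u_j$.

If $\varsigma\neq0$, take $t=\|\varsigma\|_{C^2}^{1/2}$ and solve for the $u_j$. They are $O(t)$ in $C^2$. So the new matrices \eqref{S} converge uniformly to the radial one, and are eventually positive.
\end{proof}

\subsection{A Dirac monopole with prescribed topology}
The following construction adapts Calabi's method for making a closed 1-form harmonic \cite{Calabi}.

\begin{Lemma}\label{lem:Y}
Let $Y$ be a closed connected oriented 3-manifold with $n\geq1$ points removed. There are oriented identifications of its ends with the exterior of a ball in $\R^3$, a metric $g_Y$, a Morse function $H_Y$ and a 1-form $b_Y$, with the following properties. The equation $\star\d H_Y=-\d b_Y$ holds, and $g_Y$ is flat near the critical points. Outside a compact set, $g_Y$ is euclidean, $H_Y=z$ and $b_Y=-x\,\d y$.
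\end{Lemma}
\begin{proof}
Take a Heegaard surface $C$ through the $n$ points. Each side of $C$ in $Y$ is obtained from $n$ half-spaces by attaching 1-handles. So there is a Morse function $H_Y$, equal to $z$ in the ends, which has $C\cap Y$ as a regular zero level and has critical points of index 1 and 2 only. Near each critical point choose coordinates in which $H_Y=\mathrm{const}\pm(x^2+y^2-2z^2)$. This is harmonic for the euclidean metric.

Call a properly embedded line \emph{ascending} if $\d H_Y>0$ along it, and if it begins and ends along radial rays on which $z\to-\infty$ and $z\to+\infty$ respectively. As there are no local extrema, every regular point lies on such a line: follow the gradient flow, with small detours around critical points. Thicken an ascending line to a tube $\R\times D^2$ of ascending lines, conical in the ends, and pull back a bump form from $D^2$. This gives a closed \emph{tube form} $\varsigma$ with $\d H_Y\wedge\varsigma\geq0$, with strict inequality along the line. Its class is a positive multiple of the Poincar\'e dual of the line.

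The locally finite homology $H_1^{\rm lf}(Y;\R)\cong H^2(Y;\R)$ is spanned by paths in $C$ that run between punctures. Such a path, with either orientation, is homologous to an ascending line: tilt a compact part of it in a collar of $C$, and complete it downwards and upwards in the ends. So non-negative combinations of tube forms represent every class in $H^2(Y;\R)$.

By cutting off local primitives, choose an exact 2-form equal to $\star\d H_Y$ near the critical points, and equal to $\d x\wedge\d y$ outside a compact set. Add large multiples of finitely many tube forms, so that the sum $\kappa$ has $\d H_Y\wedge\kappa>0$ at all regular points. Add further tube forms to make $\kappa$ exact.

Far out in each end, $\kappa-\d x\wedge\d y$ is then pulled back from $S^2$ and has zero flux. So it equals $\d v$, with $v$ pulled back from $S^2$. Cutting $v$ off between radii $R$ and $2R$ changes $\kappa$ by an exact form of size $O(R^{-2})$, which preserves positivity for large $R$. The ends are simply connected, so $\kappa=-\d b_Y$ with $b_Y$ as stated. Lemma \ref{lem:star} and a partition of unity give the metric.
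\end{proof}

\subsection{Existence in every degree}

\begin{Theorem}\label{thm:exist}
Let $\alpha=\beta=\gamma=0$, and let $N=S^3$ have any invariant metric and any moment map. For every closed connected oriented 3-manifold $M$ and every integer $n\geq1$, there is a smooth metric on $M$ for which the BPS equations have a smooth solution of degree $n$.
\end{Theorem}

The range of $n$ is optimal, because non-trivial solutions have positive degree by \eqref{charge}.

\begin{proof}
Fix the data of Lemma \ref{lem:Y} on $Y=M\setminus\{n\text{ points}\}$. Let $Y_R$ be the compact part cut off at radius $R$ in every end, and fix $R$ so that the data are standard outside $Y_{R/2}$. In this proof, $C$ denotes constants that depend only on these data.

Until Step 6, assume that $p$ vanishes identically on no interval. We choose $\eps$ small in terms of the constants $C$, then $f$ and $\xi_*$ by Lemma \ref{lem:radial}, and finally a small scale $\delta$.

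\medskip\noindent\emph{Step 1: an approximate solution.}
On a short interval $J$ about $\xi_*$, put $H=\int_{\xi_*}^\xi\d\xi/q$ and $\vartheta=\rho(\xi)\theta$, where $\rho'/\rho=1/p$. Equations \eqref{1a} and \eqref{1b} become
\[
\star\d H=-\d b+\frac{h^2-q}{q\rho^2}\,\omega(\vartheta),\qquad\star\vartheta=\ii pD\vartheta.
\]
Let $\lambda=1/(mq)$ and $e_*=(h^2-q)f^2/q$, both evaluated at $\xi_*$. Near a point $o$ of the level $\xi_*$, choose coordinates and a gauge in which the radial solution has $H=\lambda z$ and $b=-\lambda x\,\d y$. By a linear choice of $x,y$ and a normalisation of $\rho$, we may arrange that at $o$ the metric is $\d z^2+(1+e_*)(\d x^2+\d y^2)$ and $\vartheta=\d x+\ii\,\d y$.

Now divide lengths, the coordinates and $\vartheta$ by $\delta$, divide $H$ by $\lambda\delta$, and divide $b$ by $\lambda\delta^2$. The equations become
\begin{equation}\label{scaled}
\star\d H=-\d b+e(H)\,\omega(\vartheta),\qquad\star\vartheta=\ii\delta^{-1}p(H)D\vartheta,\qquad D=\d+\ii\lambda\delta^2b.
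\end{equation}
Here $e(0)=e_*$, and the derivatives of $e$ and $\log|p|$ are $O(\delta)$. Denote the rescaled radial data by $\star_0$ and $\vartheta_0$. Shrink $J$, independently of $\delta$, so that $|e|<\eps$ and so that $p$, $|\d H|$ and $|\vartheta_0|$ vary by at most a factor of 2.

Remove the ball of radius $R$ about $o$ from each of $n$ copies of $J\times S^2$, and glue in $Y_R$. Call the result $X$. The radial $H$ and $b$ match $H_Y$ and $b_Y$ exactly. They define $H_1$, $b_1$ and $D_1$ on $X$, with $L$ trivial over $Y_R$.

Let $\chi_1$ be a cutoff equal to 0 on $Y_R$ and to 1 outside $Y_{2R}$. On the ball of radius $2R$, the Poincar\'e homotopy formula and \eqref{scaled} give $\vartheta_0=\d v+\vartheta'$. For small $\delta$, the forms $v$ and $\delta^{-1}p\,\vartheta'$ are bounded by $C$ together with their first five derivatives. Put
\[
\star_1=(1-\chi_1)\star_Y+\chi_1\star_0,\qquad\vartheta_1=\d(\chi_1v)+\chi_1\vartheta',\qquad p_1=p(H_1),
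\]
and
\[
\sigma_1=\star_1\d H_1+\d b_1=\chi_1e(H_1)\,\omega(\vartheta_0),\qquad\mathcal L=\star_1-\ii\delta^{-1}p_1D_1.
\]
Let $\chi_0(\xi)$ be a fixed cutoff with compact support in the interior of $J$, equal to 1 on an open interval $J'\ni\xi_*$. For small $\delta$, its support in $X$ is covered, with bounded overlap, by coordinate balls of fixed size. On these the metric is uniformly equivalent to the euclidean one, and $\star_1$, $\d H_1$, $\vartheta_1$ and $D_1$ are bounded by $C$ in a suitable gauge, with as many derivatives as we use. So the Sobolev, multiplication and interior elliptic estimates hold with constants $C$. Write $\|\cdot\|$ for the $W^{3,2}$ norm. The form $\mathcal L\vartheta_1$ is supported in $Y_{2R}$, and $\|\mathcal L\vartheta_1\|\leq C$.

\medskip\noindent\emph{Step 2: the linear problems.}
The operator $\ii\star_1D_1$ is skew-symmetric on 1-forms, and $p_1$ has constant sign. So the formal adjoint of $p_1^{-1}\star_1\mathcal L=p_1^{-1}-\ii\delta^{-1}\star_1D_1$ is bounded below in $L^2$ by $1/\max|p_1|$ on compactly supported forms. By the Riesz theorem, $\mathcal L$ has a linear right inverse $\mathcal G$ on $L^2(X)$, of norm at most 2.

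If $\mathcal L\psi=\varpi$, then
\[
D_1\psi=\ii\delta p_1^{-1}(\varpi-\star_1\psi),\qquad D_1\bigl(p_1^{-1}(\varpi-\star_1\psi)\bigr)=\lambda\delta\,\d b_1\wedge\psi.
\]
These equations control $D_1\psi$ and $D_1^*\psi$. Summing the interior estimates over the balls gives
\begin{equation}\label{G}
\|\chi_0\mathcal G\varpi\|\leq C\|\varpi\|.
\end{equation}

Next, given a small 2-form $\sigma$, we solve
\begin{equation}\label{first}
\star\d H+\d b=\sigma_1+\sigma.
\end{equation}
Let $\chi$ be a cutoff equal to 1 near the critical points of $H_Y$, and supported in flat balls about them. In each ball, the Newton potential gives a Helmholtz decomposition $\chi\sigma=\star_1\d H'+\d b'$. The forms $H'$ and $b'$ have one more derivative than $\sigma$, and are smooth off the support of $\chi$. Multiply them by a cutoff that is supported in the balls and equals 1 near the support of $\chi$, and keep the same names. Then
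\[
\varrho=\sigma-\star_1\d H'-\d b'
\]
vanishes near the critical points, and equals $(1-\chi)\sigma$ plus a smooth form. Put $H=H_1+H'$ and $b=b_1+b'$. On the support of $\varrho$ we have $|\d H|\geq1/C$. Let $\star=\star_1+s$, where $s$ is the symmetric map $\Lambda^1\to\Lambda^2$ of least norm with $s(\d H)=\varrho$. By Lemma \ref{lem:star} this is a Hodge star, and \eqref{first} holds. For small $\sigma$, the map $\sigma\mapsto(H',b',s)$ is $C$-Lipschitz in $\|\cdot\|$, and it vanishes at $\sigma=0$.

\medskip\noindent\emph{Step 3: a fixed point.}
Write $\vartheta=\vartheta_1+\psi$. The second equation of \eqref{scaled} is equivalent to $\mathcal L\vartheta=\mathcal N$, where
\[
\mathcal N=\star_1\vartheta-\frac{p_1}{p(H)}\star\vartheta-\lambda\delta p_1\,b'\wedge\vartheta.
\]
On pairs supported in the support of $\chi_0$, consider the map
\[
(\sigma,\psi)\longmapsto\bigl(e(H)\,\omega(\vartheta)-\sigma_1,\ \chi_0\mathcal G(\mathcal N-\mathcal L\vartheta_1)\bigr).
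\]
By \eqref{G}, we can fix $C_0$, independent of $\eps$ and $\delta$, with $C_0\geq1+\|\chi_0\mathcal G\mathcal L\vartheta_1\|$. Restrict the map to the set $\|\sigma\|\leq\eps^{1/2}$, $\|\psi\|\leq C_0$.

Outside $Y_{2R}$, the first component is $e(H_1)(\omega(\vartheta_0+\psi)-\omega(\vartheta_0))$. So on $X$ it has norm at most $C\eps$, and its Lipschitz constants are $O(\delta)$ in $\sigma$ and $C\eps$ in $\psi$. The term $\mathcal N$ has norm at most $C\eps^{1/2}$, and its Lipschitz constants are $C$ in $\sigma$ and $C\eps^{1/2}$ in $\psi$. For small $\eps$ and then small $\delta$, the map therefore preserves the set, and is a contraction for the norm $\eps^{-1/2}\|\sigma\|+\|\psi\|$. Its fixed point solves \eqref{scaled} over $J'$, and has $\|\sigma\|\leq C\eps$.

\medskip\noindent\emph{Step 4: regularity and convergence.}
At the fixed point, $\sigma$ is a smooth function of position, $H$ and $\vartheta$. Hence $\star$ is a smooth function of position, $H$, $\d H$ and $\vartheta$, and its derivatives in the last two arguments are at most $C\eps$. Over $J'$, the pair $(\d H,\vartheta)$ satisfies the first order system
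\begin{gather*}
\d(\d H)=0,\qquad\d(\star_1\d H-\chi\sigma)=\text{a smooth form},\\
D\vartheta=-\ii\delta\,p^{-1}\star\vartheta,\qquad D(p^{-1}\star\vartheta)=-\lambda\delta\,\d b\wedge\vartheta.
\end{gather*}
After multiplying the last equation by $p$, the principal symbol is within $C\eps$ of that of two copies of $(\d,\d^*)$. So it is injective. If $(\d H,\vartheta)\in W^{l,2}_{\rm loc}$ with $l\geq3$, then $\sigma$, $b$, $\d b$ and all the coefficients lie in this space too. Elliptic regularity then gives $(\d H,\vartheta)\in W^{l+1,2}_{\rm loc}$. Thus the fields and the metric are smooth.

Now undo the rescaling, and let $\delta\to0$. On a compact subset of one copy of $(J'\times S^2)\setminus\{o\}$, the fields $H$ and $b$ are eventually the radial ones, while $|\psi|\leq C$ and $\|\psi\|_{L^2}\leq C\delta^{3/2}$. There the last two equations form a quasilinear system for $\psi$ that does not depend on $\delta$ and has $\psi=0$ as a solution. Apply the $L^4$ estimate for $(\d,\d^*)$ on small balls, and absorb the error $C\eps|\nabla\psi|$. This bounds the local $W^{1,4}$ norm of $\psi$ by a multiple of its local $L^4$ norm, which tends to zero. So $\psi\to0$ in $C^{0,1/4}_{\rm loc}$, and by Schauder estimates in $C^\infty_{\rm loc}$.

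\medskip\noindent\emph{Step 5: closing up.}
Choose compact intervals in $J'$ on either side of $\xi_*$. For small $\delta$, Lemma \ref{lem:steer} applies on each of the $2n$ corresponding collars, and makes the solution radial at their outer ends. Attach the remaining $2n$ polar caps of the radial solutions. We obtain a smooth solution on $Y_R$ with $n$ balls attached, which is $M$.

Finally, integrate \eqref{charge} over the complement of the $2n$ poles, with $Q(0)=0$. The poles $\xi=0$ contribute nothing. Each pole $\xi=T$ contributes $4\pi Q(T)=3\operatorname{Vol}(N)$, by \eqref{intq}. So the degree is $n$.

\medskip\noindent\emph{Step 6: the case where $p\equiv0$ on an interval.}
On that interval $q=3h^2$. Start from the radial solution $f\equiv1$, and choose a point $o$ over the interior of the interval. Replace $\theta_0$ by $u\theta_0$, where $0\leq u\leq1$, with $u=0$ near $o$ and $u=1$ outside a small ball. Equations \eqref{1a} and \eqref{1b} still hold, for the metric $\d\xi^2+(h^2u^2+q(1-u^2))g_{S^2}$. Near $o$ this is a Dirac monopole. The gluing of Step 1, with $\vartheta_1=0$ on $Y_{2R}$, is then already exact. The degree is computed as before.
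\end{proof}

The identity map with the trivial connection is a solution whenever $\alpha=0$. Theorems \ref{thm:rigid} and \ref{thm:exist} therefore give the following.

\begin{Corollary}
Let $N=S^3$, and let $M$ be closed with finite fundamental group. A non-trivial solution of degree $n$ exists for some metric on $M$ if and only if either $\alpha=\beta=\gamma=0$ and $n\geq1$, or $\alpha=0$, $M\cong S^3$ and $n=1$.
\end{Corollary}

\section{Other gauge groups}\label{sec:groups}

The usual localisation argument \cite{AB} shows that, for closed targets, little remains to be considered.

\begin{Proposition}
Let a non-trivial compact connected group $G$ act on a closed $N$ with finite kernel, and suppose that a moment map exists. Then $G$ is $\U(1)$, or it is $\SU(2)$ or $\mathrm{SO}(3)$ with principal orbit $S^2$.
\end{Proposition}
\begin{proof}
Let $X$ generate a dense subgroup of a maximal torus, and write $\nu=\nu(X)$ and $\mu=\mu(X)$. Suppose that $\nu$ has no zeros, and put $\sigma=\nu^\flat/|\nu|^2$. Then $V_N=\sigma\wedge\d\mu$. The 3-form $\d\sigma\wedge\mu$ vanishes, because it is annihilated by $\iota_\nu$. So $V_N=-\d(\sigma\wedge\mu)$, which is impossible.

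The torus therefore has a fixed point, and maps to $\mathrm{SO}(3)$ with finite kernel. So $G$ has rank one. In the non-abelian cases the orbit of the fixed point has dimension at most two, so the action is not transitive. The principal orbits are then two-sided surfaces in an oriented manifold, and hence spheres.
\end{proof}

According to \cite[Theorem 4.1]{CH}, $\U(1)$ solutions with $F\neq0$ require $\alpha=\beta=\gamma=0$. That analysis takes place away from the fixed circles of the action, and these circles support further solutions.

\begin{Theorem}
Let $\U(1)$ act non-trivially on $N$, with any moment map, and let $(\alpha,\beta,\gamma)\neq0$. The non-trivial solutions of \eqref{B1} and \eqref{B2} are exactly the following:
\begin{enumerate}
\item[\rm(i)] $\alpha=0$, $F=0$, and $\d^A\phi$ is an oriented isometry at every point;
\item[\rm(ii)] $\beta=0$, and $\phi$ is a non-constant map into the fixed set with $\star\d\phi=3F\mu^\sharp$.
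\end{enumerate}
\end{Theorem}
\begin{proof}
Both are clearly solutions. Conversely, rank 2 cannot occur. Indeed, if $\d^A\phi$ had singular values $\lambda_1,\lambda_2,0$ with $\lambda_1\lambda_2\neq0$, then $\star\d^A\phi-\pb\Sigma$ would have singular values $\lambda_1,\lambda_2,\lambda_1\lambda_2$. But $F\mu^\sharp$ has rank at most one.

Where the rank is 3, equation \eqref{B2} gives $\alpha=0$ and $F(\beta\mu^\sharp+\gamma\nu)=0$. The vectors $\nu$ and $\mu^\sharp$ are orthogonal. Both are non-zero on a dense open subset of $N$, since $\d\mu=\iota_\nu V_N$. In a gauge where $A$ vanishes at the point considered, $\phi$ is a local diffeomorphism. So $F=0$ on the set of rank 3, and $\d^A\phi$ is an isometry there. This set is therefore open and closed. If it is non-empty, we have (i).

Otherwise the rank is at most one, and $\star\d^A\phi=3F\mu^\sharp$. Where $\nu(\phi)\neq0$, the form $\sigma=\nu^\flat/|\nu|^2$ then satisfies $\pb\sigma=0$. Differentiating gives $F=\pb\d\sigma=0$, and so $\d^A\phi=0$ there. Hence $|\nu(\phi)|^2$ is constant on $M$, and it is zero if the solution is non-trivial. Finally, \eqref{B2} gives $\beta=0$.
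\end{proof}

\section{Concluding remarks}

The second BPS equation is responsible for the topological rigidity of $\SU(2)$ gauged skyrmions with target $S^3$. Without it, every closed oriented 3-manifold and every positive degree occur.

Two questions about the case $\alpha=\beta=\gamma=0$ are not settled here. Theorem \ref{thm:free} describes a solution on a dense open set, and gives no normal form at points where the rank changes. Theorem \ref{thm:exist} constructs the metric along with the solution, and does not decide which prescribed metrics, such as that of euclidean space, admit smooth solutions of a given integer degree.

\end{document}
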